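\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\roman{enumi})}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\rD}{{\rm D}}
\newcommand{\ee}{\varepsilon}
\newcommand{\ri}{{\rm i}}
\newcommand{\rp}{r_{\rm per}}
\newcommand{\rh}{r_{\rm hom}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\real}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}[definition]{Assumption}

\begin{document}

\title{A sharp threshold for robust chaos in $\mathbb{R}^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $n$-dimensional border-collision normal form when its two pieces have
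unstable eigenvalues $\alpha>1$ and $-\beta<-1$, with $\frac1\alpha+\frac1\beta>1$,
and every other eigenvalue has modulus at most $r$.
Ghosh and Simpson gave a bound on $r$ that guarantees a chaotic attractor.
We replace it by a larger threshold $r^*$, in closed form, for every $n \ge 2$
and all such $\alpha$ and $\beta$.
For $r<r^*$ every map has a trapping region that captures one branch of the unstable
manifold of its left fixed point, and is uniformly hyperbolic with one unstable direction.
At $r=r^*$ this fails, through either a homoclinic corner
or a non-hyperbolic period-two solution.
The threshold stays bounded away from zero when just one of $\alpha$ and $\beta$ tends to $1$.
As $\frac1\alpha+\frac1\beta \to 1$ it is asymptotically optimal
even for the existence of an attractor.
The proofs use scalar recurrences in place of polytopes and cones,
and the chaotic attractor survives the addition of higher-order terms.
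\end{abstract}

%===============================================================================
\section{Introduction}
\label{sec:intro}

A family of maps displays robust chaos if it has a chaotic attractor throughout
an open set of parameter values \cite{BaYo98}.
The standard setting for this phenomenon is the border-collision normal form (BCNF)
\cite{NuYo92,Di03,Si16},
\begin{equation}
f(x) = \begin{cases} A_L x + e_1, & x_1 \le 0, \\ A_R x + e_1, & x_1 \ge 0, \end{cases}
\qquad
A_Z = \begin{bmatrix}
-\kappa^Z_1 & 1 \\ -\kappa^Z_2 && \ddots \\ \vdots &&& 1 \\ -\kappa^Z_n
\end{bmatrix},
\label{eq:bcnf}
\end{equation}
where $x \in \mathbb{R}^n$, $e_1 = (1,0,\ldots,0)$, and $Z \in \{L,R\}$.
It gives the leading-order dynamics when a fixed point of a continuous
piecewise-smooth map reaches a switching manifold.

Much is known for $n=2$.
Misiurewicz \cite{Mi80} combined a trapping region with an expanding cone
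to obtain chaotic attractors of Lozi maps.
Banerjee, Yorke, and Grebogi \cite{BaYo98} proposed a region of robust chaos for the BCNF.
This was confirmed by Glendinning and Simpson \cite{GlSi21},
and enlarged by Ghosh, McLachlan, and Simpson \cite{GhMc23}.
Recently Kucharski \cite{Ku26} described the attractors of strongly dissipative
planar families, including the BCNF, near a homoclinic tangency.

For arbitrary $n$, Glendinning \cite{Gl15} treated maps that expand in all directions.
The best result known to us for a single unstable direction
is that of Ghosh and Simpson \cite[Theorem 2.1]{GhSi24}.
Suppose $A_L$ has an eigenvalue $\alpha>1$, $A_R$ has an eigenvalue $-\beta<-1$,
and the remaining eigenvalues have modulus at most $r$.
They proved that $f$ has an attractor with a positive Lyapunov exponent if
\begin{equation}
r(n-1) < \min\left[ \frac37\left(1-\frac1\alpha\right),\,
\frac37\left(1-\frac1\beta\right),\, \frac{\phi}{10} \right],
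\qquad \text{where } \phi = \frac1\alpha+\frac1\beta-1.
\label{eq:GS}
\end{equation}
Their proof builds a polytope against the stable manifold of a fixed point,
and a cone whose vectors are lengthened at every step.
The constants in \eqref{eq:GS} come from the estimates and do not mark any change in the dynamics.

In this paper we find the exact value of $r$ at which trapping or hyperbolicity
(Definition \ref{df:TH}) first fails.
This requires estimates that hold for all real and complex stable eigenvalues,
and all symbolic itineraries, while losing nothing in the worst case.
We obtain them by writing the dynamics as a scalar recurrence,
which can then be multiplied by a convenient power series in the shift operator.
One choice makes the relevant coefficients non-negative and yields the trapping region.
Another leads to a maximum principle, which shows that no itinerary
loses hyperbolicity before the alternating one does.

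Several ingredients are borrowed.
Using the stable manifold of a fixed point as a barrier follows \cite{BaYo98,GlSi21,GhSi24},
and forming a trapping region from pseudo-orbits is due to Conley \cite{Co78}.
The quotient $\Delta$ of \S\ref{sub:Delta} is a loop transformation
of the kind used in feedback theory \cite{DeVi75}.
Deducing hyperbolicity from the absence of bounded solutions is classical \cite{SaSe74,He81},
and we express it through singular values in the manner of \cite{BoGo09}.
The versions we need are proved below.

\subsection{Overview}

The results are stated in \S\ref{sec:main}.
In \S\ref{sec:scalar} we derive the scalar recurrences and split the sufficiency part
of the main theorem into two propositions.
Section \ref{sec:bounds} collects estimates on power series,
and the two propositions are proved in \S\ref{sec:trap} and \S\ref{sec:hyp}.
In \S\ref{sec:extremal} we analyse the two extremal maps and complete the proofs.
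Higher-order terms are added in \S\ref{sec:bcb},
and \S\ref{sec:discussion} describes what remains open.

\subsection{Notation}

Throughout,
\[
m = n-1, \qquad a = \frac1\alpha, \qquad b = \frac1\beta,
\]
$\|\cdot\|$ is the Euclidean norm, and $\Sigma$ is the hyperplane $x_1=0$.
The two largest singular values of a matrix $M$ are
$\mathsf{s}_1(M) \ge \mathsf{s}_2(M)$.
For real $y$ we put $y^\pm = \max[\pm y,0]$.

For a power series $Q(z) = \sum_{j \ge 0} Q_j z^j$ we write $\|Q\|_1 = \sum_j |Q_j|$.
This norm is submultiplicative.
If it is finite, then $Q$ acts on sequences that are bounded as $t \to -\infty$ by
$(Qy)_t = \sum_{j \ge 0} Q_j y_{t-j}$,
and multiplying series corresponds to composing their actions.

%===============================================================================
\section{Necessary and sufficient conditions}
\label{sec:main}

\subsection{Maps with one unstable direction}

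The following is in force for the rest of the paper.

\begin{assumption}
We have $n \ge 2$, $\alpha>1$, $\beta>1$, and $\frac1\alpha+\frac1\beta>1$.
\end{assumption}

For $0<r<1$, let $\cF(r)$ be the set of maps \eqref{eq:bcnf} for which
$A_L$ has eigenvalues $\alpha,\lambda^L_1,\ldots,\lambda^L_m$ and
$A_R$ has eigenvalues $-\beta,\lambda^R_1,\ldots,\lambda^R_m$,
with $|\lambda^Z_j| \le r$ for all $j$ and $Z$.
The polynomials $P_Z(z) = \det(I-zA_Z) = 1+\sum_k \kappa^Z_k z^k$ then factor as
\begin{equation}
P_L = (1-\alpha z)\,q_L, \qquad P_R = (1+\beta z)\,q_R, \qquad
q_Z(z) = \prod_{j=1}^m \left(1-\lambda^Z_j z\right).
\label{eq:P}
\end{equation}
Two members of $\cF(r)$ are extremal.
The map $f_r^+$ has $\lambda^L_j = r$ and $\lambda^R_j=-r$ for all $j$,
and the map $f_r^-$ has $\lambda^L_j=-r$ and $\lambda^R_j=r$ for all $j$.

Each $f \in \cF(r)$ has saddle fixed points $X$ and $Y$,
with $X_1 = 1/P_R(1)>0$ and $Y_1 = 1/P_L(1)<0$.
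Eigenvectors of $A_L$ have non-zero first component,
so the unstable line through $Y$ meets $\Sigma$ at a point $Y^*$.
Let $\Gamma$ be the segment from $Y$ to $Y^*$, with $Y$ removed.
Its images form one branch of the unstable manifold of $Y$.
The other branch is a ray on which orbits diverge.

A {\em trapping region} is a non-empty compact set $\Omega$ with
$f(\Omega) \subset {\rm int}(\Omega)$.
As in \cite{GhSi24}, attractors are obtained from trapping regions.
We call $\bigcap_{k \ge 0} f^k(\Omega)$ an {\em attractor},
and make no claim that it is transitive.

\begin{definition}
\label{df:TH}
A map $f \in \cF(r)$ is
\begin{enumerate}
\item
{\em trapping} if it has a trapping region that is entered by the forward orbit of every
point of $\Gamma$, and by every bounded forward orbit that does not converge to $Y$, and
\item
{\em hyperbolic} if there exist $c_0>0$ and $\varrho>1$ such that, for all $k \ge 1$,
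\begin{equation}
\mathsf{s}_1(M_k \cdots M_1) \ge c_0 \varrho^k, \qquad
\mathsf{s}_2(M_k \cdots M_1) \le c_0^{-1} \varrho^{-k},
\label{eq:H}
\end{equation}
whenever $M_1,\ldots,M_k \in \{A_L,A_R\}$.
\end{enumerate}
\end{definition}

If $f$ is hyperbolic and the forward orbit of $x$ avoids $\Sigma$, then
\[
\liminf_{k \to \infty} \frac1k \ln \left\| \rD f^k(x) \right\| \ge \ln \varrho > 0.
\]
So every such orbit has a positive Lyapunov exponent,
and every periodic solution disjoint from $\Sigma$ is a saddle.

\subsection{Main result}

Let
\begin{equation}
\psi = \arctan\alpha + \arctan\beta - \frac\pi2,
\label{eq:psi}
\end{equation}
and
\begin{equation}
\rp = \tan\left(\frac{\psi}{2(n-1)}\right), \qquad
\rh = \alpha \tanh\left( \frac{1}{2(n-1)}
\ln \frac{\alpha^2}{(\alpha-1)(\alpha+\beta)} \right).
\label{eq:radii}
\end{equation}
Both numbers are positive. Put $r^* = \min[\rp,\rh]$.

\begin{theorem}
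\label{th:main}
Every map in $\cF(r)$ is trapping and hyperbolic if and only if $r<r^*$.
In particular, if $r<r^*$ then every $f \in \cF(r)$ has an attractor
with a positive Lyapunov exponent.
\end{theorem}

The condition $r<r^*$ defines an open subset of the $2n$-dimensional parameter space,
so the chaos is robust.
The next result shows that stable periodic motion, or the loss of all attractors,
can follow once the threshold is passed.

\begin{theorem}
\label{th:beyond}
\begin{enumerate}
\item
Suppose $\frac{\alpha}{1+\alpha^2}+\frac{\beta}{1+\beta^2} \ge \psi$,
which is true whenever $\alpha,\beta \le 4$.
Then $f_r^-$ has an asymptotically stable period-two solution
for all $r>\rp$ sufficiently close to $\rp$.
\item
Fix $n$, $\ee>0$, and $\alpha_0,\beta_0>1$ with $\frac1{\alpha_0}+\frac1{\beta_0}=1$.
If $(\alpha,\beta)$ is sufficiently close to $(\alpha_0,\beta_0)$ and $r=(1+\ee)\rh$,
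then the set of points with bounded forward orbits under $f_r^+$ has empty interior.
Hence $f_r^+$ has no attractor.
\end{enumerate}
\end{theorem}

Both theorems are proved in \S\ref{sec:extremal}.

\subsection{Comparison to the earlier bound}

Since $\arctan$ has slope at least $\frac12$ on $[0,1]$,
\[
\psi = \left(\tfrac\pi4-\arctan a\right)+\left(\tfrac\pi4-\arctan b\right)
\ge \tfrac12(2-a-b).
\]
Also $\frac{(\alpha-1)(\alpha+\beta)}{\alpha^2} = 1-x$ with $x = \frac{\beta\phi}{\alpha}$,
so concavity of $\tanh$ gives
$m\rh \ge \alpha\tanh\left(-\frac12\ln(1-x)\right) = \frac{\alpha x}{2-x}$.
Therefore
\begin{equation}
r^*(n-1) \ge \min\left[ \frac14\left(2-\frac1\alpha-\frac1\beta\right),\,
\frac{\beta\phi}{2} \right].
\label{eq:simple}
\end{equation}
This is strictly larger than the right-hand side of \eqref{eq:GS} for all $\alpha$ and $\beta$.
Three features deserve comment.

First, the coefficient $\frac1{10}$ has become $\frac\beta2$.
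Since $m\rh \sim \frac{\beta\phi}{2}$ in the limit considered in
Theorem \ref{th:beyond}(ii), no larger coefficient can guarantee even an attractor.

Second, $r^*$ has a positive limit as $\beta \to 1$ with $\alpha$ fixed,
and as $\alpha \to 1$ with $\beta$ fixed.
It is argued in \cite[\S2.3]{GhSi24} that a bound on $r$ has to vanish as $\beta \to 1$.
Theorem \ref{th:main} shows that it need not.

Third, the rate $1/n$ cannot be improved in Theorem \ref{th:main}, because
\[
\lim_{n\to\infty} r^*(n-1) = \frac12 \min\left[\psi,\,
\alpha \ln\frac{\alpha^2}{(\alpha-1)(\alpha+\beta)}\right].
\]

The table evaluates the two formulas at the three examples of \cite[\S2.4]{GhSi24},
and at one point with $\beta$ near $1$.
\[
\begin{array}{ccc|cc}
n & \alpha & \beta & \text{bound on $r$ from \eqref{eq:GS}} & r^* \\ \hline
2 & 1.3 & 1.3 & 0.054 & 0.130 \\
3 & 1.4 & 1.45 & 0.020 & 0.087 \\
10 & 1.3 & 1.7 & 0.0040 & 0.021 \\
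10 & 2 & 1.01 & 0.00047 & 0.018
\end{array}
\]

%===============================================================================
\section{Scalar form of the dynamics}
\label{sec:scalar}

\subsection{Orbits and pseudo-orbits}

Let $f \in \cF(r)$, and let $x^{(t)}$ be any sequence in $\mathbb{R}^n$
that is bounded as $t \to -\infty$.
Write $y_t = x^{(t)}_1$, and call $\zeta^{(t)} = x^{(t)}-f\big(x^{(t-1)}\big)$
the {\em error} at time $t$.
Repeated substitution in \eqref{eq:bcnf} gives
\begin{equation}
x^{(t)}_i = (e_1)_i + \sum_{k=i}^n \left( \kappa^L_k y^-_{t+i-1-k}
- \kappa^R_k y^+_{t+i-1-k} + \zeta_k^{(t+i-k)} \right).
\label{eq:components}
\end{equation}
The case $i=1$ reads
\begin{equation}
\left(P_R y^+\right)_t - \left(P_L y^-\right)_t = 1 + \sum_{k=1}^n \zeta_k^{(t+1-k)}.
\label{eq:scalar}
\end{equation}
We apply $(1-rz)^{-m}$ to both sides. With
\begin{equation}
B = \frac{(1+\beta z)\,q_R}{(1-rz)^m}, \qquad N = \frac{q_L}{(1-rz)^m}, \qquad K = (1-r)^{-m},
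\label{eq:BN}
\end{equation}
the result is
\begin{equation}
y_t + \sum_{j \ge 1} B_j y^+_{t-j} + \sum_{j \ge 1} \left(\alpha N_{j-1}-N_j\right) y^-_{t-j}
= K + \ee_t,
\label{eq:filtered}
\end{equation}
where $\ee_t$ is the contribution of the errors.
It satisfies $|\ee_t| \le nK \sup_{s \le t} \|\zeta^{(s)}\|$,
and it tends to zero if the errors vanish for all large $t$.

For a series $Q$, put $\widehat{Q}_j = \sum_{k \ge 0} a^k Q_{j+k}$.
Let $C_j = \widehat{B}_j - B_j$ and define
\begin{equation}
V_t = \frac{K}{\alpha-1} - \sum_{j \ge 0} C_j y^+_{t-j} - \sum_{j \ge 0} N_j y^-_{t-j}.
\label{eq:V}
\end{equation}
From $\alpha C_{j-1} = B_j + C_j$ and \eqref{eq:filtered} we obtain
\begin{equation}
V_t = \alpha V_{t-1} - (1+C_0)\,y_t^+ + \ee_t.
\label{eq:Vrec}
\end{equation}
Thus $V_t$ plays the role of a signed distance from the stable hyperplane of $Y$.
In \S\ref{sec:trap} we show that it stays positive, and deduce the following.

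\begin{proposition}
\label{pr:trap}
If $r<\rh$ and $2mr<1$, then every $f \in \cF(r)$ is trapping.
\end{proposition}

\subsection{Matrix products}

Singular values are unaffected by transposition, and the transposes are easier to handle.
Given $\sigma \in \{L,R\}^{\mathbb{Z}}$, the solutions of $p_t = A_{\sigma_t}^{\sf T} p_{t-1}$
are the sequences $p_t = (g_t,g_{t-1},\ldots,g_{t-m})$ for which
\begin{equation}
\left(P_{\sigma_t} g\right)_t = 0, \qquad \text{for all } t \in \mathbb{Z}.
\label{eq:adjoint}
\end{equation}
In \S\ref{sec:hyp} we rule out non-zero bounded solutions of \eqref{eq:adjoint}.
This gives hyperbolicity in a form that tolerates perturbations.

\begin{proposition}
\label{pr:hyp}
If $r<\rp$, then every $f \in \cF(r)$ is hyperbolic.
Moreover, there exist $\nu>0$, $c_0>0$, and $\varrho>1$ such that \eqref{eq:H} holds
whenever each $M_j$ lies within distance $\nu$ of $A_L$ or $A_R$.
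\end{proposition}

%===============================================================================
\section{Preliminary calculations and estimates}
\label{sec:bounds}

We have $0<\psi<\frac\pi2$ and $\tan\psi = \frac{1-ab}{a+b}<1$, so $\psi<\frac\pi4$. Hence
\begin{equation}
\tau := \tan\frac\psi2 < \tan\frac\pi8 < \frac5{12}.
\label{eq:tau}
\end{equation}
If $r \le \rp$, then $mr \le \tan(m \arctan r) \le \tau$. In particular,
\begin{equation}
r \le \rp \quad \text{implies} \quad 2mr<1.
\label{eq:2mr}
\end{equation}

\subsection{Series with non-negative coefficients}

\begin{proposition}
\label{pr:positive}
For any $f \in \cF(r)$ and $j \ge 0$ we have $B_j \ge 0$, $N_j \ge 0$, and
\begin{equation}
N_{j+1} \le 2mr N_j, \qquad
\widehat{B}_j \le \left(1+\frac\beta\alpha\right)
\left(\frac{\alpha+r}{\alpha-r}\right)^m B_j.
\label{eq:positive}
\end{equation}
\end{proposition}

The proof treats one factor at a time, using the following lemma.

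\begin{lemma}
\label{le:product}
Let $Q$ and $Q'$ have non-negative coefficients, let $S=QQ'$, and let $p,p' \ge 0$.
\begin{enumerate}
\item
If $Q_{j+1} \le pQ_j$ and $Q'_{j+1} \le p'Q'_j$ for all $j$,
then $S_{j+1} \le (p+p')S_j$ for all $j$.
\item
If $\widehat{Q}_j \le pQ_j$ and $\widehat{Q'}_j \le p'Q'_j$ for all $j$,
then $\widehat{S}_j \le pp'S_j$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $S_{j+1} = \sum_i Q_i Q'_{j+1-i}$ the terms with $i \ge 1$ total at most $pS_j$,
and the term with $i=0$ is at most $p'S_j$. This gives (i). For (ii),
\[
\widehat{S}_j = \sum_{i+i' \ge j} a^{i+i'-j} Q_i Q'_{i'}
\le \sum_{l=0}^j \widehat{Q}_l \,\widehat{Q'}_{j-l} \le pp'S_j,
\]
because $i+i' \ge j$ implies $i \ge l$ and $i' \ge j-l$ for some $0 \le l \le j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:positive}]
A real stable eigenvalue $\lambda$ contributes the factor $Q = \frac{1-\lambda z}{1-rz}$.
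Here $Q_0=1$ and $Q_j = (r-\lambda)r^{j-1} \ge 0$ for $j \ge 1$, so $Q_{j+1} \le 2rQ_j$.
Also $\widehat{Q}_0 = Q(a)$, and $\widehat{Q}_j = \frac{Q_j}{1-ar}$ for $j \ge 1$.
Thus $\widehat{Q}_j \le \frac{\alpha+r}{\alpha-r} Q_j$ for all $j$.

A conjugate pair $r\mu$, $r\bar\mu$, where $|\mu| \le 1$, contributes
$Q = \frac{(1-r\mu z)(1-r\bar\mu z)}{(1-rz)^2}$. Here $Q_0=1$ and
\[
Q_j = \left(1-|\mu|^2 + j|1-\mu|^2\right) r^j \ge 0, \qquad \text{for } j \ge 1.
\]
So $Q_1 \le 4r$, and $Q_{j+k} \le (k+1)r^k Q_j$ for $j \ge 1$.
It follows that $Q_{j+1} \le 4rQ_j$ for all $j$,
and that $\widehat{Q}_j \le (1-ar)^{-2}Q_j$ for $j \ge 1$.
Together with $\widehat{Q}_0 = Q(a)$, this gives
$\widehat{Q}_j \le \big(\frac{\alpha+r}{\alpha-r}\big)^2 Q_j$ for all $j$.

Lastly, $Q = 1+\beta z$ has $\widehat{Q}_j \le (1+\beta a)Q_j$.
Now apply Lemma \ref{le:product}.
\end{proof}

\subsection{The quotient $\Delta$}
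\label{sub:Delta}

Let
\[
\Delta = \frac{q_R-q_L}{q_R+q_L} = \delta z + \cdots, \qquad u = |\delta|.
\]
For $f_r^\pm$ this series is odd and its coefficients decay quickly.
The next result says that, for any other map, the departure from this form
is outweighed by a drop in the norm of the odd series.

\begin{proposition}
\label{pr:Delta}
Let $f \in \cF(r)$ with $r<\rp$.
Then $\Delta = \Theta + E$, where $\Theta$ is odd, $E_0=E_1=0$,
$\tau' := \|\Theta\|_1 < \tau$, and
\begin{align}
\sum_{j>k} |\Theta_j| &\le \frac{u\tau}{2}\,|\Theta_k|, \qquad \text{for all odd } k,
\label{eq:tail} \\
\|E\|_1 &\le \tfrac35 (\tau-\tau').
\label{eq:E}
\end{align}
\end{proposition}

\begin{proof}
Exchanging $q_L$ and $q_R$ only changes the sign of $\Delta$, so we may assume $\delta \ge 0$.
We have $\Delta = \tanh F$, where
\[
F = \frac12 \ln\frac{q_R}{q_L} = \sum_{k \ge 1} \frac{p_k z^k}{k}, \qquad
p_k = \frac12 \sum_{j=1}^m \left( \big(\lambda^L_j\big)^k - \big(\lambda^R_j\big)^k \right).
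\]
Thus $u = p_1 \le mr$. Put $r' = u/m$ and
\[
F^* = m \artanh(r'z), \qquad \Theta = \tanh F^*, \qquad E = \Delta-\Theta.
\]
Then $\Theta$ is odd and $E_0=E_1=0$.
Also put $\chi = \frac\psi2$ and $\chi' = m\arctan r'$, and note that $\chi'<\chi$.

We first examine $\Theta$.
Since $\Theta(\ri z) = \ri \tan(m\arctan(r'z))$, we consider $\tan(m \arctan x)$.
This is an odd rational function, increasing between its poles.
The poles are simple and lie at $\pm x_j$, where $x_j = \tan\frac{(2j-1)\pi}{2m}$
and $1 \le j \le \frac m2$.
At infinity the function tends to zero for even $m$, and is asymptotic to $\frac xm$ for odd $m$.
So
\[
\tan(m\arctan x) = k_0 x + \sum_j \frac{k_j x}{x_j^2-x^2}
\]
with all $k_j \ge 0$.
Its Taylor coefficients are therefore non-negative, and $\tau' = \tan\chi' < \tau$.
If $m=1$ then \eqref{eq:tail} is trivial.
If $m \ge 2$ then $|\Theta_{k+2}| \le q|\Theta_k|$, where
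\[
q = \left(\frac{r'}{x_1}\right)^2 \le \left(\frac{2\chi'}{\pi}\right)^2
\le \min\left[\frac1{16},\, \frac{4u\tau}{\pi^2}\right].
\]
Here we used that $\frac{\tan\theta}{\theta}$ is increasing,
and that $\chi'$ is at most each of $\frac\pi8$, $u$, and $\tau$.
Hence $\frac{q}{1-q} \le \frac{64}{15\pi^2}u\tau \le \frac{u\tau}2$, which is \eqref{eq:tail}.

We now prove \eqref{eq:E}.
If $m=1$, the stable eigenvalues are real and $\Delta = \frac{uz}{1-\lambda z}$,
where $\lambda = \frac12(\lambda^L_1+\lambda^R_1)$ satisfies $|\lambda| \le r-u$. So
\[
\|E\|_1 \le \frac{u(r-u)}{1-r+u} \le r(r-u),
\]
and \eqref{eq:E} follows from $r<\tau<\frac35$ and $\tau'=u$.

Suppose $m \ge 2$, so that $r<\tan\frac\pi{16}<\frac15$.
Let $\mu_1,\ldots,\mu_{2m}$ be the numbers $\lambda^L_j$ and $-\lambda^R_j$, and let
\[
D = m(r-r') = \frac12 \sum_i (r-\real\mu_i).
\]
For $|\mu| \le r$,
\begin{equation}
0 \le r^k - \real\mu^k \le k^2 r^{k-1}(r-\real\mu).
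\label{eq:cheb}
\end{equation}
Indeed, on $|\mu|=r$ the upper bound is $1-\cos k\theta \le k^2(1-\cos\theta)$,
and both sides are harmonic in $\mu$.
For even $k$, the number $p_k$ is half of a signed sum of the terms $r^k-\real\mu_i^k$,
so $|p_k| \le k^2r^{k-1}D$ by \eqref{eq:cheb}.
For odd $k$, both $mr^k-p_k$ and $mr^k-mr'^k$ lie in $[0,k^2r^{k-1}D]$,
so $|p_k-mr'^k| \le k^2r^{k-1}D$.
As $F$ and $F^*$ have the same linear term,
\[
\|F-F^*\|_1 \le D\sum_{k \ge 2} kr^{k-1} \le \frac9{16}D
\le \frac9{16}\left(1+r^2\right)(\chi-\chi') \le \theta,
\]
where $\theta = \frac35(\chi-\chi')$.
So $U = \tanh(F-F^*)$ has $\|U\|_1 \le \tan\theta$.
The addition formula for $\tanh$ gives $E = U(1-\Theta^2)/(1+\Theta U)$, whence
\[
\|E\|_1 \le \frac{\left(1+\tan^2\chi'\right)\tan\theta}{1-\tan\chi'\tan\theta}
= \tan(\chi'+\theta)-\tan\chi' \le \frac35(\tan\chi-\tan\chi'),
\]
by convexity of $\tan$. This is \eqref{eq:E}.
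\end{proof}

%===============================================================================
\section{Calculations for the trapping region}
\label{sec:trap}

\subsection{A lower bound on $V_t$}

\begin{lemma}
\label{le:V}
Let $f \in \cF(r)$ with $r \le \rh$ and $2mr<1$.
There exists $0<c \le \frac1{\alpha-1}$, with $c<\frac1{\alpha-1}$ if $r<\rh$,
such that $y_t \ge 0$ implies
\begin{equation}
y_t \le K+\ee_t \qquad \text{and} \qquad V_t \ge \frac{K}{\alpha-1} - c(K+\ee_t).
\label{eq:Vbound}
\end{equation}
\end{lemma}

\begin{proof}
Let
\[
c = \max\left[ \left(1+\frac\beta\alpha\right)\left(\frac{\alpha+r}{\alpha-r}\right)^m-1,\;
\frac{2mr}{\alpha-2mr} \right].
\]
The first entry increases with $r$, and equals $\frac1{\alpha-1}$ at $r=\rh$ by \eqref{eq:radii}.
The second is less than $\frac1{\alpha-1}$.
By Proposition \ref{pr:positive}, $0 \le C_j \le cB_j$ for $j \ge 0$,
and $0 \le N_j \le c(\alpha N_{j-1}-N_j)$ for $j \ge 1$.
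If $y_t \ge 0$, every term on the left of \eqref{eq:filtered} is non-negative,
which gives the first bound.
Moreover $y_t^-=0$, so a term-by-term comparison shows that the two sums in \eqref{eq:V}
total at most $c$ times the left-hand side of \eqref{eq:filtered}.
This gives the second bound.
\end{proof}

\subsection{Final arguments}

\begin{proof}[Proof of Proposition \ref{pr:trap}]
Let $v = \frac K2\big(\frac1{\alpha-1}-c\big)>0$, and choose $\nu>0$ with
$nK\nu \le v\min\big[\frac1c,\alpha-1\big]$.
Using Lemma \ref{le:V} when $y_t \ge 0$, and \eqref{eq:Vrec} when $y_t<0$, we find:
\begin{equation}
\text{if $|\ee_t| \le nK\nu$, and either $y_t \ge 0$ or $V_{t-1} \ge v$, then $V_t \ge v$.}
\label{eq:step}
\end{equation}

Consider all bounded sequences $\big(x^{(t)}\big)_{t \le 0}$ that have
$\|\zeta^{(t)}\| \le \nu$ and $V_t \ge v$ for all $t \le 0$.
Let $S$ be the set of their end points $x^{(0)}$, and let $\Omega$ be the closure of $S$.
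The constant sequence shows that $X \in S$.
Along any of these sequences, $y_t^+ \le K+nK\nu$ by \eqref{eq:Vbound},
and $y_t^- \le \frac K{\alpha-1}$ by \eqref{eq:V}.
So $\Omega$ is compact by \eqref{eq:components}.
By \eqref{eq:step}, any of the sequences can be prolonged by any point
within $\nu$ of $f\big(x^{(0)}\big)$.
Hence $S$ contains the $\nu$-neighbourhood of $f(S)$, and $\Omega$ is a trapping region.

Now take a forward orbit with $y_t \ge 0$ for infinitely many $t$,
and extend it to negative times as a constant.
Then $\ee_t \to 0$, so $V_t \ge v$ for all large $t$ by \eqref{eq:step}.
If instead the orbit starts on $\Gamma$, extend it by its backward orbit along $\Gamma$.
Then $\ee_t=0$ for all $t$, and $y_t \ge 0$ for some $t$,
so again $V_t \ge v$ for all large $t$.

In both cases the orbit is bounded, by the estimates above.
A diagonal argument gives a sequence of its time translates, with translation tending to
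infinity, that converges pointwise to a bounded orbit defined for all $t \in \mathbb{Z}$.
The coefficients in \eqref{eq:V} are summable, so the limit has $V_t \ge v$ for all $t$.
Its points therefore lie in $f(S) \subset {\rm int}(\Omega)$,
and so the original orbit enters $\Omega$.

Any other bounded forward orbit eventually stays in $x_1<0$.
There $f$ is a hyperbolic affine map, so the orbit converges to $Y$.
\end{proof}

%===============================================================================
\section{Calculations for hyperbolicity}
\label{sec:hyp}

\subsection{Absence of bounded solutions}

\begin{proposition}
\label{pr:liouville}
Let $f \in \cF(r)$ with $r<\rp$, and let $\sigma \in \{L,R\}^{\mathbb{Z}}$.
Then the only bounded solution of \eqref{eq:adjoint} is $g=0$.
\end{proposition}

The proof is a weighted maximum principle.
Its two basic weights, $1$ and $h$, are the amplitudes of the neutral solution
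that appears for the alternating itinerary at $r=\rp$.

\begin{lemma}
\label{le:h}
Suppose $\alpha \le \beta$, and let $h = \tan\big(\arctan b+\frac\psi2\big)$. Then
\begin{equation}
a(h+\tau) = 1-\tau h, \qquad b(1+\tau h) = h-\tau,
\label{eq:h}
\end{equation}
and also $\frac25<h \le 1$ and $a+h>\frac43$.
\end{lemma}

\begin{proof}
We have $\arctan b = \arctan h-\frac\psi2$ and
$\arctan a = \frac\pi2-\arctan h-\frac\psi2$, which give \eqref{eq:h}.
Also $\arctan h = \frac\pi4-\frac12(\arctan a-\arctan b)$ lies in
$\big(\frac\pi8,\frac\pi4\big]$.
Finally $(a+\tau)(h+\tau) = 1+\tau^2$, so $a+h \ge 2\sqrt{1+\tau^2}-2\tau$.
This exceeds $\frac43$ by \eqref{eq:tau}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:liouville}]
Replacing $g_t$ by $(-1)^tg_t$ and exchanging $L$ and $R$ turns $(P_L(z),P_R(z))$
into $(P_R(-z),P_L(-z))$.
This swaps $\alpha$ and $\beta$ and preserves the hypotheses,
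so we may assume $\alpha \le \beta$.

Suppose $g \ne 0$ is a bounded solution. Put
\[
\xi = q_L g, \qquad \eta = q_R g, \qquad
\gamma = \tfrac12(\eta+\xi), \qquad \omega = \tfrac12(\eta-\xi).
\]
Then $\omega = \Delta\gamma$, and \eqref{eq:adjoint} becomes
\begin{equation}
\xi_t = a\xi_{t+1} \text{ if } \sigma_{t+1}=L, \qquad
\eta_t = -b\eta_{t+1} \text{ if } \sigma_{t+1}=R.
\label{eq:back}
\end{equation}
We have $\gamma \ne 0$, since otherwise $\xi=0$ and $g = q_L^{-1}\xi=0$.

Call $t$ a {\em peak} if $\sigma_t\sigma_{t+1} = RL$. Define positive weights
\[
w_t = \begin{cases}
1, & \text{if $t$ is a peak}, \\
1-\frac\tau2(1-h), & \text{if } \sigma_t\sigma_{t+1}=LL, \\
h, & \text{if $\sigma_{t+1}=R$ and $t-1$ is a peak}, \\
h-\frac{u\tau}2(1-h), & \text{if $\sigma_{t+1}=R$ and $t-1$ is not a peak}.
\end{cases}
\]
Away from peaks, $w_t \le 1-\frac\tau2(1-h)$. Scale $g$ so that
\begin{equation}
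\max\left[ \sup_t \frac{|\gamma_t|}{w_t},\;
\sup_{\sigma_t=R} \frac{|\eta_t|}{1+\tau h} \right] = 1.
\label{eq:norm}
\end{equation}
We will show that both suprema are less than $1$, which is a contradiction.

With the notation of Proposition \ref{pr:Delta}, let
\[
d = \tau-\tau', \qquad T = \tau'+\|E\|_1, \qquad s = \tau-T.
\]
Then $s \ge \frac25 d>0$ by \eqref{eq:E}. Since $|\gamma_t| \le 1$ for all $t$,
\begin{equation}
|\omega_t| \le T, \qquad |\omega_t-\delta\gamma_{t-1}| \le T-u.
\label{eq:omega}
\end{equation}

{\em Step 1: times with $\sigma_{t+1}=R$.}
Here $|\eta_t| \le h-\tau<1+\tau h$, by \eqref{eq:h} and \eqref{eq:back}.
Since $\gamma_t = \eta_t-\omega_t$, we get $|\gamma_t| \le h-s$.
If $t-1$ is not a peak, then \eqref{eq:omega} gives the better bound
$|\omega_t| \le T-\frac{u\tau}2(1-h)$.
In either case $|\gamma_t| \le w_t-s$.

Also $\xi_t = \eta_t-2\omega_t$, so
\begin{equation}
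|\xi_t| \le h+\tau-2s.
\label{eq:xi}
\end{equation}
In fact \eqref{eq:xi} holds for every $t$.
By \eqref{eq:back}, $\xi_t = a^{t'-t}\xi_{t'}$, where $t' \ge t$ is the first time
with $\sigma_{t'+1}=R$. If there is no such time, then $\xi_t=0$ by boundedness.

{\em Step 2: peaks.}
Let $t$ be a peak. We claim that
\begin{equation}
\sum_{j \text{ odd}} |\Theta_j|\,w_{t-j} \le h\tau'.
\label{eq:claim}
\end{equation}
If $t,t-2,t-4,\ldots$ are all peaks, then every weight in the sum equals $h$.
Otherwise, let $k$ be the least positive odd integer for which $t-k-1$ is not a peak.
Then $w_{t-j}=h$ for odd $j<k$, while $w_{t-k} = h-\frac{u\tau}2(1-h)$,
and the remaining weights are at most $1$. So the sum is at most
\[
h\tau' + (1-h)\Big( \sum_{j>k}|\Theta_j| - \frac{u\tau}2|\Theta_k| \Big),
\]
and \eqref{eq:claim} follows from \eqref{eq:tail}.

Consequently $|\omega_t| \le h\tau'+\|E\|_1 \le h\tau+\big(\frac35-h\big)d$.
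At a peak, $\gamma_t = a\xi_{t+1}+\omega_t$ and $\eta_t = a\xi_{t+1}+2\omega_t$.
By \eqref{eq:h}, \eqref{eq:xi}, and $s \ge \frac25d$,
\[
|\gamma_t| \le 1-\left(\tfrac45a+h-\tfrac35\right)d, \qquad
|\eta_t| \le 1+\tau h-2\left(\tfrac25a+h-\tfrac35\right)d.
\]
Both brackets are positive, because
$\frac25a+h = \frac25(a+h)+\frac35h > \frac8{15}+\frac6{25}>\frac35$.

{\em Step 3: times with $\sigma_t\sigma_{t+1}=LL$.}
Here the sign of $\delta$ matters.
Whenever $\sigma_t=L$ we have $\gamma_{t-1} = a\xi_t+\omega_{t-1}$, so by \eqref{eq:omega},
\begin{equation}
|\omega_t-a\delta\xi_t| \le J, \qquad \text{where } J = (1+u)(\tau-s)-u.
\label{eq:J}
\end{equation}
Thus $|\gamma_t| \le (1+a\delta)|\xi_t|+J$.
If $\delta<0$, then $\xi_t = a\xi_{t+1}$ and \eqref{eq:xi} give
\begin{equation}
|\gamma_t| \le (1-au)(1-\tau h-2as)+J.
\label{eq:LLneg}
\end{equation}
If $\delta \ge 0$, let $t'>t$ be as in Step 1.
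Since $\sigma_{t'}=L$, we can insert \eqref{eq:J} into $\xi_{t'} = \eta_{t'}-2\omega_{t'}$
to get $(1+2a\delta)|\xi_{t'}| \le h-\tau+2J$.
As $|\xi_t| \le a|\xi_{t'}|$,
\begin{equation}
|\gamma_t| \le a(h-\tau+2J)+J = 1-\tau h-2a\tau+(2a+1)J.
\label{eq:LLpos}
\end{equation}
This also holds if $t'$ does not exist, since then $\xi_t=0$.

By \eqref{eq:tail} with $k=1$, and \eqref{eq:tau},
we have $\tau' \le u\big(1+\frac{\tau^2}2\big) \le \frac{12}{11}u$.
So $s \ge \frac25\big(\tau-\frac{12}{11}u\big)$.
Lemma \ref{le:algebra} in the appendix now shows that the right-hand sides of
\eqref{eq:LLneg} and \eqref{eq:LLpos} are less than $1-\frac\tau2(1-h) = w_t$.

The three steps cover all times, and their margins do not depend on $t$.
This contradicts \eqref{eq:norm}.
\end{proof}

\subsection{Final arguments}

\begin{proof}[Proof of Proposition \ref{pr:hyp}]
For a bounded sequence of matrices $(M_t)_{t \in \mathbb{Z}}$, define an operator on
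$\ell^\infty(\mathbb{Z},\mathbb{R}^n)$ by $(\cL p)_t = p_t-M_tp_{t-1}$.

First take $M_t = A_{\sigma_t}^{\sf T}$.
There is a constant $C$ such that $\|p\|_\infty \le C\|\cL p\|_\infty$
for all $p$, all $\sigma$, and all $f \in \cF(r)$.
For if not, there would be a sequence of triples $(p,\sigma,f)$ with $\|p\|_\infty=1$,
$\|\cL p\|_\infty \to 0$, and, after translating time, $\|p_0\| \ge \frac12$.
As $\cF(r)$ is compact, a pointwise limit of a subsequence
would contradict Proposition \ref{pr:liouville}.

If all stable eigenvalues are zero, then $\cL$ is invertible.
Indeed, its first row is a scalar first-order recurrence with multipliers $\alpha$ and $-\beta$,
solved by a convergent geometric sum, and the other rows determine the other components in turn.
Multiplying the stable eigenvalues of $f$ by $\theta \in [0,1]$ joins $f$ to this case
within $\cF(r)$.
By the method of continuity, $\cL$ is invertible along the whole path,
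with $\|\cL^{-1}\| \le C$.

Now let $\nu = \frac1{4C}$ and allow $\|M_t-A_{\sigma_t}^{\sf T}\| \le \nu$.
Then $\cL$ remains invertible.
Let $G(t,s)v$ be the value at time $t$ of the bounded sequence $p$ for which
$\cL p$ equals $v$ at time $s$ and vanishes elsewhere.
Choose $\varrho>1$ with $(\varrho-1)\big(\max_Z\|A_Z\|+\nu\big) \le \nu$.
Conjugating $\cL$ by the weights $\varrho^{|t-s|}$ changes it by at most $\nu$ in norm,
so the conjugate has an inverse of norm at most $2C$. Hence
\[
\|G(t,s)\| \le 2C\varrho^{-|t-s|}.
\]

By uniqueness of bounded solutions, $G(s,s)$ is a projection onto the space of vectors $v$
for which $M_t \cdots M_{s+1}v$ is bounded as $t \to \infty$.
It varies continuously along the path above, and along the straight line
from $\big(A_{\sigma_t}^{\sf T}\big)$ to $(M_t)$, so its rank is constant.
At $\theta=0$ its range is the hyperplane $v_1=0$. So the rank is $n-1$.

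For $v$ in the range of $G(0,0)$ we have $M_k \cdots M_1v = G(k,0)v$.
Since this range is a hyperplane, $\mathsf{s}_2(M_k \cdots M_1) \le 2C\varrho^{-k}$.
For $v \ne 0$ in the kernel of $G(k,k)$ we have $v = -M_k \cdots M_1G(0,k)v$,
so $\mathsf{s}_1(M_k \cdots M_1) \ge \frac{\varrho^k}{2C}$.
As $\sigma$ is arbitrary, transposing completes the proof.
\end{proof}

%===============================================================================
\section{Calculations for the extremal maps}
\label{sec:extremal}

\subsection{The period-two solution}

\begin{lemma}
\label{le:per}
If $r=\rp$, then $f_r^-$ is not hyperbolic.
\end{lemma}

\begin{proof}
We have $(I \mp zA_L)(I \pm zA_R) = I-z^2A_LA_R \pm z(A_R-A_L)$.
The matrix $A_R-A_L$ has rank one, and the determinant is affine along rank-one directions. So
\[
\det\left(I-z^2A_LA_R\right) = \tfrac12\big(P_L(z)P_R(-z)+P_L(-z)P_R(z)\big).
\]
For $f_r^-$ we have $P_L(-z)P_R(z) = (1+\alpha z)(1+\beta z)(1-rz)^{2m}$.
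At $z=\ri x$ with $x>0$, this has argument
\[
\Phi(x) = \arctan(\alpha x)+\arctan(\beta x)-2m\arctan(rx).
\]
Therefore $-x^{-2}$ is an eigenvalue of $A_LA_R$ whenever $\cos\Phi(x)=0$.
At $r=\rp$ we have $\Phi(1)=\frac\pi2$, so $-1$ is an eigenvalue.
But the $k$-th roots of the singular values of $(A_LA_R)^k$ tend to the moduli of
the eigenvalues of $A_LA_R$, so \eqref{eq:H} forbids an eigenvalue of modulus $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:beyond}(i)]
We first check that the period-two solution exists (compare \cite{Si14}).
A sequence alternating between $y_R>0$ and $y_L<0$ solves \eqref{eq:scalar},
with zero errors, exactly when
\[
P_R(1)\,y_R+P_L(1)\,y_L = 2, \qquad P_R(-1)\,y_R = P_L(-1)\,y_L.
\]
Since $P_R(1)$ and $P_L(-1)$ are positive, while $P_L(1)$ and $P_R(-1)$ are negative,
these equations have a solution with the required signs.
By \eqref{eq:components} it defines a period-two solution of $f$ disjoint from $\Sigma$.
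Its multipliers are the eigenvalues of $A_LA_R$.

At $r=\rp$ we have $\frac{2mr}{1+r^2} = m\sin\frac\psi m<\psi$,
so the hypothesis gives $\Phi'(1)>0$.
Also $\Phi(x) \to (1-m)\pi$ as $x \to \infty$.
So on $x>1$ the function $\Phi$ takes each of the values $\frac\pi2-j\pi$, for $j=0,\ldots,m-1$.
Hence $A_LA_R$ has $m$ distinct eigenvalues in $(-1,0)$, in addition to $-1$.
A small increase in $r$ lowers $\Phi$ and moves the root at $x=1$ to the right.
Then all $n$ eigenvalues lie in $(-1,0)$.

Finally, the hypothesis can be written as $k(a)+k(b) \ge \frac\pi2$,
where $k(x) = \arctan x+\frac x{1+x^2}$.
Since $k'(x) = 2(1+x^2)^{-2}$, the function $k$ is increasing and concave on $[0,1]$.
If $a,b \ge \frac14$ and $a+b>1$, it follows that
$k(a)+k(b) \ge k\big(\frac14\big)+k\big(\frac34\big)>1.6>\frac\pi2$.
\end{proof}

\subsection{The homoclinic corner}

For $f_r^+$ we have
\begin{equation}
N=1, \qquad B = (1+\beta z)\left(\frac{1+rz}{1-rz}\right)^m, \qquad
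C_0 = \left(1+\frac\beta\alpha\right)\left(\frac{\alpha+r}{\alpha-r}\right)^m-1.
\label{eq:plus}
\end{equation}
The next lemma shows that at $r=\rh$ the first kink of the unstable manifold of $Y$
lies on its stable manifold.
This is a homoclinic corner in the terminology of \cite{Si16b}.

\begin{lemma}
\label{le:hom}
If $r=\rh$ and $2mr<1$, then the forward orbit of $Y^*$ under $f_r^+$ converges to $Y$,
and $f_r^+$ is not trapping.
\end{lemma}

\begin{proof}
Take the orbit with $x^{(0)}=Y^*$ whose past lies on $\Gamma$.
By \eqref{eq:filtered}, $y_1=K$. Since $C_0 = \frac1{\alpha-1}$, we get $V_1=0$.
Suppose $V_{t-1}=0$.
If $y_t>0$, then $V_t<0$ by \eqref{eq:Vrec}, which contradicts Lemma \ref{le:V}.
So $y_t \le 0$ and $V_t=0$. By induction this holds for all $t \ge 2$.
The orbit is thus bounded, by \eqref{eq:V}, and remains in $x_1 \le 0$.
Hence it converges to $Y$.

A trapping region entered by this orbit would contain $Y$,
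and so would have $Y=f(Y)$ in its interior.
This is impossible, because points arbitrarily close to $Y$ have divergent orbits.
\end{proof}

The next proof uses the growth of line segments, as in \cite{Mi80}.

\begin{proof}[Proof of Theorem \ref{th:beyond}(ii)]
The symbols $o$ and $O$ refer to the limit $(\alpha,\beta) \to (\alpha_0,\beta_0)$,
in which $r \to 0$.
Let $T_0(y) = 1-\alpha_0y^--\beta_0y^+$.
This skew tent map sends $I_0 = \big[\frac{-1}{\alpha_0-1},1\big]$
onto itself with two full branches.

Suppose, for a contradiction, that every point of a compact segment $J_0$,
of positive length and parallel to $e_1$, has a bounded forward orbit.
Extend these orbits to negative times as constants.
Then $|\ee_t| \le r^2$ for all large $t$, uniformly on $J_0$.
For such $t$,
\begin{equation}
V_t \ge -\frac{r^2}{\alpha-1},
\label{eq:Vlow}
\end{equation}
since otherwise \eqref{eq:Vrec} forces $V_t \to -\infty$.
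By \eqref{eq:filtered}, \eqref{eq:V}, and \eqref{eq:Vlow}, $y_t$ lies within $o(1)$ of $I_0$.
As $\kappa^Z_k = O(r)$ for $k \ge 2$, equation \eqref{eq:scalar} then gives
\begin{equation}
y_{t+1} = T_0(y_t)+o(1), \qquad \text{for all large $t$, uniformly on } J_0.
\label{eq:tent}
\end{equation}

For small $r$, both matrices preserve the cone defined by $|v_i| \le \sqrt r\,|v_1|$
for all $i \ge 2$.
On this cone they multiply $|v_1|$ by $\alpha_0+o(1)$ and $\beta_0+o(1)$, respectively.
Call the length of the projection of a segment onto the $x_1$-axis its {\em width}.
The image of $J_t$ consists of one or two segments. Let $J_{t+1}$ be the wider one.
If $J_t$ misses $\Sigma$, the width is multiplied by at least $\min[\alpha_0,\beta_0]-o(1)$.
If $J_t$ meets $\Sigma$, it is multiplied by at least $1-o(1)$,
because $\frac1{\alpha_0}+\frac1{\beta_0}=1$.
Put $\ell = \frac1{4\max[\alpha_0,\beta_0]}$.
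By \eqref{eq:tent}, if $t$ is large and $J_t$ meets $\Sigma$ with width less than $\ell$,
then $J_{t+1}$ misses $\Sigma$.
So $J_t$ has width at least $\ell$ for arbitrarily large $t$.

There is an integer $j$, depending only on $T_0$, such that $T_0^j$ maps every
subinterval of $I_0$ of length $\frac\ell2$ onto $I_0$.
By \eqref{eq:tent}, the projection of the curve $f^j(J_t)$ covers $I_0$,
except within $o(1)$ of its ends.
This curve therefore has an arc in $x_1<0$ whose ends lie on opposite sides of
$x_1=-\frac1{\alpha_0}$, at a fixed distance from it.
The image of this arc crosses $\Sigma$.
So one of our orbits has $y_s<0$ and $y_{s+1}=0$, with $s$ as large as we please.

By \eqref{eq:plus}, $\sum_{i \ge 3}(B_i+C_i) = O(r^2)$.
Thus \eqref{eq:filtered} gives $y_{s+2} = K+O(r^2)$, and \eqref{eq:V} gives
\[
V_{s+2} = K\left(\frac1{\alpha-1}-C_0\right)+O(r^2)
\le -\frac{2m}{\alpha}(r-\rh)+O(r^2).
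\]
Since $r-\rh = \frac{\ee}{1+\ee}r$, this contradicts \eqref{eq:Vlow} when $r$ is small.
\end{proof}

\subsection{Final arguments}

\begin{proof}[Proof of Theorem \ref{th:main}]
If $r<r^*$, then $2mr<1$ by \eqref{eq:2mr},
and Propositions \ref{pr:trap} and \ref{pr:hyp} apply.
If $r \ge r^*$, then $\cF(r)$ contains $f_{r^*}^+$ and $f_{r^*}^-$.
When $r^*=\rp$, the map $f_{r^*}^-$ is not hyperbolic by Lemma \ref{le:per}.
Otherwise $r^*=\rh<\rp$, and $f_{r^*}^+$ is not trapping
by \eqref{eq:2mr} and Lemma \ref{le:hom}.
\end{proof}

%===============================================================================
\section{Border-collision bifurcations}
\label{sec:bcb}

Near a non-degenerate border-collision bifurcation, a continuous piecewise-$C^1$ map
can be brought to the form
\begin{equation}
x \mapsto \begin{cases}
A_Lx+\mu e_1+E_L(x;\mu), & x_1 \le 0, \\
A_Rx+\mu e_1+E_R(x;\mu), & x_1 \ge 0,
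\end{cases}
\label{eq:bcb}
\end{equation}
where $\mu$ is the bifurcation parameter, and $E_L$ and $E_R$ are $C^1$ and
$o(\|x\|+|\mu|)$; see \cite{Di03,Si16}.
The change of coordinates preserves the eigenvalues of the two one-sided derivatives.
So the following result extends \cite[Theorem 7.1]{GhSi24}
from the range \eqref{eq:GS} to all $r<r^*$.

\begin{theorem}
\label{th:bcb}
Suppose the map \eqref{eq:bcnf} formed from $A_L$ and $A_R$ belongs to $\cF(r)$ with $r<r^*$,
and let $\Omega$ be its trapping region.
For all sufficiently small $\mu>0$, the set $\mu\Omega$ is a trapping region for \eqref{eq:bcb},
and every forward orbit in $\mu\Omega$ that avoids $\Sigma$ has a positive Lyapunov exponent.
\end{theorem}

\begin{proof}
In the coordinates $\tilde x = x/\mu$, the pieces of \eqref{eq:bcb} differ from those of $f$
by $\mu^{-1}E_Z(\mu\tilde x;\mu)$.
As $\mu \to 0$, these terms and their derivatives in $\tilde x$
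tend to zero uniformly on $\Omega$.
The compact set $f(\Omega)$ lies in ${\rm int}(\Omega)$,
so $\Omega$ is still a trapping region for small $\mu$.
The derivatives along orbits in $\Omega$ are then within $\nu$ of $A_L$ or $A_R$,
and Proposition \ref{pr:hyp} bounds the Lyapunov exponent below by $\ln\varrho$.
\end{proof}

%===============================================================================
\section{Discussion}
\label{sec:discussion}

We have determined how large the stable eigenvalues of the BCNF can be allowed to grow
before trapping or hyperbolicity is lost.
In every dimension the first obstruction is either a homoclinic corner of $Y$
or a period-two solution with multiplier $-1$.
Both occur for maps whose stable eigenvalues are real, equal within each piece,
and of opposite sign in the two pieces.
Complex eigenvalues and more complicated itineraries never cause an earlier failure.

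The threshold is exact for the properties in Definition \ref{df:TH},
required of the whole class $\cF(r)$.
Individual maps with larger stable eigenvalues can still be chaotic,
as the planar results of \cite{GhMc23} show.
For the weaker requirement that some attractor exists,
we have proved optimality only asymptotically, as $\phi \to 0$.
Elsewhere an attractor may outlive the homoclinic corner,
or a chaotic attractor may coexist with the stable period-two solution.

We have not studied the internal structure of the attractor,
such as its transitivity or its number of components.
Nor have we treated $\alpha \le 1$.
There $A_L$ is no longer expanding, so a maximum principle would have to use
the bound that the dynamics imposes on the number of consecutive iterates in $x_1<0$.

\appendix

%===============================================================================
\section{An additional algebraic estimate}

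\begin{lemma}
\label{le:algebra}
Let $0<\tau<\frac5{12}$, $0<a<1$, $h>\frac25$, $a+h>\frac43$, $0 \le u \le \tau$, and
$s \ge \max\big[0,\frac25\big(\tau-\frac{12}{11}u\big)\big]$.
Put $J = (1+u)(\tau-s)-u$. Then the numbers
\[
H_+ = 1-\tau h-2a\tau+(2a+1)J, \qquad H_- = (1-au)(1-\tau h-2as)+J,
\]
are both less than $1-\frac\tau2(1-h)$.
\end{lemma}

\begin{proof}
Since $\frac32h+\frac35a = \frac35(a+h)+\frac9{10}h > \frac45+\frac9{25} > \frac{11}{10}$,
we have
\begin{equation}
1-\tau\left(h+\tfrac35a-\tfrac35\right) < 1-\tfrac\tau2(1-h).
\label{eq:A1}
\end{equation}
The bounds on $s$ give
\[
J \le (1+u)\tau-u-s \le \tfrac35\tau+u\left(\tau-\tfrac{31}{55}\right) \le \tfrac35\tau.
\]
So $H_+ \le 1-\tau\big(h+\frac45a-\frac35\big)$, and the claim for $H_+$
follows from \eqref{eq:A1}.

Expanding $H_-$ gives
\[
H_- = 1-\tau h+\tau-u+u(\tau-a+a\tau h)-s\left(1+2a+u\left(1-2a^2\right)\right).
\]
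As $1-2a^2 \ge -a$ and $u<\frac12$, the last bracket is at least $1+\frac32a$. Hence
\[
H_- \le 1-\tau h+\tau-u+u(\tau-a+\tau h)
-\left(\tfrac25+\tfrac35a\right)\left(\tau-\tfrac{12}{11}u\right).
\]
The right-hand side is affine in $u$, so it is enough to check $u=0$ and $u=\tau$.
At $u=0$ it equals the left-hand side of \eqref{eq:A1}.
At $u=\tau$ it is at most $1-\tau\big(a+h-\tau-\tau h-\frac1{11}\big)$.
This is less than $1-\frac\tau2(1-h)$, because
\[
a+h+\left(\tfrac12-\tau\right)h > \tfrac43 > \tfrac12+\tau+\tfrac1{11}. \qedhere
\]
\end{proof}

\end{document}
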